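\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\La{\Lambda}
\def\la{\lambda}
\def\om{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[2]{\medskip\noindent\underline{{\bf Case #1:} #2}\par\nopagebreak\noindent}

\title{Every tile of $\Z_p^2\times\Z_N$ is spectral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the tile-spectral direction of Fuglede's conjecture on $\Z_p^2\times\Z_N$ for every prime $p$ and every $N$, divisible by $p$ or not. The main step concerns the rank three $p$-groups $\Z_p^2\times\Z_{p^n}$. In these groups we also show that a spectral set tiles exactly when its size is a power of $p$, and that both directions of the conjecture hold for $p=2$ and $p=3$.
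\end{abstract}

\section{Introduction}

A bounded measurable set $\Omega\subset\R^d$ of positive measure is a {\it tile} if some of its translates partition $\R^d$ up to a null set. It is {\it spectral} if $L^2(\Omega)$ has an orthogonal basis of exponentials. Fuglede \cite{F} conjectured that the two properties are equivalent. Tao \cite{T} disproved this for $d\ge5$. Both implications were then shown to fail for $d\ge3$ \cite{KM,FMM}, and recently for $d=2$ \cite{Z2}. The counterexamples come from finite abelian groups, which leads to the question of which of these groups satisfy each implication.

Let $G$ be a finite abelian group. We write $A\oplus T=G$ if every element of $G$ has exactly one representation $a+t$ with $a\in A$ and $t\in T$. Then $A$ is a {\it tile} and $T$ is a {\it tiling complement} of $A$. A nonempty set $A$ is {\it spectral} if there is a set of $|A|$ characters that are pairwise orthogonal on $A$. Such a set is a {\it spectrum} of $A$. Following Lagarias and Wang \cite{LW}, a {\it universal spectrum} for a tile $T$ is a common spectrum of all its tiling complements. We say that $G$ {\it has universal spectra} if there is one for every tile. In that case every tile of $G$ is spectral.

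Tiles of cyclic groups are spectral. By {\L}aba \cite{L}, this follows from the conjecture of Coven and Meyerowitz \cite{CM}, recently proved by Prajapati \cite{P} (see \cite{SW} for a reference to another proof, by Li et al.). For noncyclic groups the implication can fail already in rank two \cite{Z2}, and the positive results are more limited. Fuglede's conjecture holds on $\Z_p^2$ \cite{IMP}, on $\Z_p\times\Z_{p^2}$ \cite{Sh} and on $\Z_p\times\Z_{p^n}$ \cite{Z1}. For distinct primes $p$ and $q$ it holds on $\Z_p^2\times\Z_q$ \cite{KS} and on $\Z_p^2\times\Z_q^2$ \cite{FKS}. Tiles of $\Z_p^3$ are spectral \cite{A}, and further groups are treated in \cite{FZ}. As far as we know, the tile-spectral direction was open for every family of rank three $p$-groups of unbounded exponent. We prove the following.

\begin{Thm}\label{main}
For every prime $p$ and every $N\ge1$, the group $\Z_p^2\times\Z_N$ has universal spectra. In particular, each of its tiles is spectral.
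\end{Thm}

A finite tile of $\Z_p^2\times\Z$ admits a periodic tiling by the pigeonhole principle, so these tiles are spectral as well. In the opposite direction we obtain the next result.

\begin{Thm}\label{conv}
A spectral subset of $\Z_p^2\times\Z_{p^n}$ has $kp^j$ elements for some $1\le k<p$ and $j\ge0$, and it is a tile if and only if $k=1$. If $p\le3$, then $k=1$. Thus Fuglede's conjecture holds on $\Z_2^2\times\Z_{2^n}$ and on $\Z_3^2\times\Z_{3^n}$ for every $n$.
\end{Thm}

We do not exclude $k>1$ for $p\ge5$. For $n=1$ this is the open spectral-tile problem in $\Z_p^3$.

Fan and Zhang \cite{FZ} showed that on $\Z_3^4$ exactly one direction of the conjecture holds. Somlai \cite[Section 4]{So} proposed to extend this example to an infinite family, by adjoining cyclic factors of large prime orders. Our proof of Theorem \ref{main} gives more.

\begin{cor}\label{onesided}
If $3\nmid M$, then every tile of $\Z_3^4\times\Z_M$ is spectral, while some spectral set does not tile.
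\end{cor}

The main new ingredient is Proposition \ref{key}. It produces a large difference set on which a Fourier transform has no zeros, and it assumes neither tiling nor spectrality. It starts from the device, used for instance in \cite{A,KS}, of choosing a character that takes the same value at two points of a $p$-element set. We then follow this character down the $p$-adic tree of the cyclic factor.

\section{Characters of \texorpdfstring{$\Z_p^2\times\Z_{p^n}$}{the p-group}}

Let $P=\Z_p^r\times\Z_{p^n}$, where $r\in\{1,2\}$ and $n\ge0$. The case $r=1$ is needed only in Section \ref{secST}. Put $\om=e^{2\pi i/p}$. We identify $P$ with its dual, and for a nonempty multiset $S$ on $P$ we write
\[
\widehat S(\xi,\eta)=\sum_{(x,y)\in S}\om^{\ip{\xi}{x}}e^{2\pi i\eta y/p^n}.
\]
A sum of $p$-th roots of unity vanishes if and only if all $p$ roots occur equally often. Hence a nonempty sum of at most $p$ terms is nonzero if it has fewer than $p$ terms or if two of its terms coincide.

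Call $\La\subset P$ {\it admissible} for $S$ if $\widehat S(\la-\la')\ne0$ for all $\la,\la'\in\La$. Subsets of admissible sets are admissible. The following criterion goes back to Lagarias and Szab\'o \cite{LS}.

\begin{lem}\label{adm}
Let $\La$ be admissible for $S$.
\begin{enumerate}
\item[(a)] If $A\oplus S=P$ and $|\La|=|A|$, then $\La$ is a spectrum of $A$.
\item[(b)] If $\widehat S(d-d')=0$ for all distinct $d,d'\in D$, then the sums $d+\la$ with $d\in D$ and $\la\in\La$ are distinct. In particular, $|D||\La|\le|P|$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) the product $\widehat A\,\widehat S$ vanishes on $P\setminus\{0\}$. In (b) the sets $D-D$ and $\La-\La$ meet only in $0$.
\end{proof}

\noindent
{\bf\underline{Cells and levels:}} For $0\le j\le n$ and $0\le c<p^j$, the points $(x,y)$ of $S$ with $y\equiv c\pmod{p^j}$ form a {\it $j$-cell} $C$, possibly empty. Its {\it profile} is the multiset of its first coordinates $x$. We put $C(\xi)=\sum_{(x,y)\in C}\om^{\ip{\xi}{x}}$. At {\it level} $j\in[1,n]$, the $(j-1)$-cell $C$ with residue $c$ splits into $p$ {\it children} $C_t$, with residues $c+tp^{j-1}$ for $0\le t<p$. Define
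\[
f_C(\xi,s)=\sum_{t=0}^{p-1}\om^{st}C_t(\xi),\qquad
Z_j=\{\xi\in\Z_p^r\mid f_C(\xi,1)=0\text{ for every $(j-1)$-cell }C\}.
\]
If $p\nmid s$, then $\widehat S(\xi,sp^{n-j})=\sum_c e^{2\pi isc/p^j}f_C(\xi,s)$, where $c$ is the residue of $C$. The roots of unity in this sum are linearly independent over $\Q(\om)$, and $f_C(\xi,s)$ is a Galois conjugate of $f_C(s^{-1}\xi,1)$. Therefore
\begin{equation}\label{zero}
\widehat S(\xi,sp^{n-j})=0\quad\Longleftrightarrow\quad s^{-1}\xi\in Z_j .
\end{equation}
By Fourier inversion, $0\in Z_j$ means that the children of each $(j-1)$-cell have equal sizes. Likewise, $Z_j=\Z_p^r$ means that they have equal profiles. Put
\[
J=\{j\in[1,n]\mid 0\in Z_j\},\qquad K=[1,n]\setminus J,\qquad
\nu(j)=|J\cap(j,n]|,\qquad b=|S|/p^{|J|}.
\]
We say that $S$ is {\it unbranched} at level $j$ if every nonempty $(j-1)$-cell has only one nonempty child.

\begin{lem}\label{cells}
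Let $0\le j\le n$.
\begin{enumerate}
\item[(a)] The size of each $j$-cell is divisible by $p^{\nu(j)}$. In particular, $b$ is an integer.
\item[(b)] If $Z_l=\Z_p^r$ for all $l\in J\cap(j,n]$, then the profile of each $j$-cell is $p^{\nu(j)}$ times a multiset.
\item[(c)] Each $j$-cell has at most $bp^{\nu(j)}$ points. If all nonempty $j$-cells attain this bound, then $S$ is unbranched at every level in $K\cap[1,j]$.
\end{enumerate}
\end{lem}

\begin{proof}
At a level in $J$, a cell is exactly $p$ times as large as each of its children. At any level, its size and profile are the sums of those of its children. Parts (a) and (b) follow by downward induction on $j$. For (c), pass from a nonempty $j$-cell to its successive parents. The size is multiplied by $p$ at each level in $J\cap[1,j]$, does not decrease at the other levels, and ends at $bp^{|J|}$. Equality means that it stays the same at the other levels.
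\end{proof}

The admissible sets that we use are built one level at a time.

\begin{lem}\label{box}
Let $U$ be a subspace of $\Z_p^r$, let $I\subset[1,n]$, and let $\xi_l\in\Z_p^r$ for $l\in I$. Denote by $U_l$ the span of $U$ and all $\xi_{l'}$ with $l'\in I$, $l'<l$. Suppose that $\widehat S$ has no zero on $U\times\{0\}$ and that
\[
(\xi_l+U_l)\cap Z_l=\emptyset\qquad(l\in I).
\]
Then $S$ has an admissible set of size $|U|\,p^{|I|}$.
\end{lem}

\begin{proof}
Take the sums $(u,0)+\sum_{l\in I}t_l(\xi_l,p^{n-l})$ with $u\in U$ and $0\le t_l<p$. If two of them have the same coefficients $t_l$, their difference lies in $U\times\{0\}$. Otherwise let $l$ be the largest index at which the coefficients differ. The difference is then $(\xi,sp^{n-l})$ with $p\nmid s$ and $s^{-1}\xi\in\xi_l+U_l$. It is nonzero, and by \eqref{zero} it is not a zero of $\widehat S$.
\end{proof}

\begin{lem}\label{descent}
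Let $0\ne u\in\Z_p^r$. Assume that $C(u)\ne0$ for some $h$-cell $C$, and that $S$ is unbranched at every level in $K\cap[1,h]$. Then there is $k\in\{0\}\cup(J\cap[1,h])$ such that:
\begin{enumerate}
\item[(a)] $\langle u\rangle\cap Z_l=\emptyset$ for all $l\in K\cap(k,h]$;
\item[(b)] if $k=0$, then $\widehat S$ has no zero on $\langle u\rangle\times\{0\}$, and if $k>0$, then $\langle u\rangle\not\subset Z_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be minimal such that $D(u)\ne0$ for some $k$-cell $D$. Since a cell is the union of its children, for each $l\in[k,h]$ there is an $l$-cell $D$ with $D(u)\ne0$. By Galois conjugation, and since $D(0)=|D|$, this cell satisfies $D(\xi)\ne0$ for all $\xi\in\langle u\rangle$. If $l\in K$, then $D$ is the only nonempty child of its parent $E$, so $|f_E(\xi,1)|=|D(\xi)|$ and $E(u)=D(u)$. The first equality proves (a), and the second shows that $k\notin K$.

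If $k=0$, then (b) holds because $S$ is the only $0$-cell. If $k>0$, let $E$ be the parent of a $k$-cell $D$ with $D(u)\ne0$. The numbers $E_t(u)$ are not all zero, but their sum $f_E(u,0)=E(u)$ is zero. Hence $f_E(u,s)\ne0$ for some $s\not\equiv0\pmod p$, which gives $s^{-1}u\notin Z_k$.
\end{proof}

\begin{prop}\label{key}
The multiset $S$ has an admissible set of size
\begin{enumerate}
\item[(i)] $p^{|K|}$ in every case;
\item[(ii)] $p^{|K|+1}$ if $b<p$, or if $b=p$ and $r=2$;
\item[(iii)] $p^{|K|+2}$ if $b=1$ and $r=2$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{box}, always with $\xi_l=0$ unless another value is specified. For (i) take $U=\{0\}$ and $I=K$. From now on assume the hypothesis of (ii). Call a level $l$ {\it regular} if $Z_l=\Z_p^r$ or $Z_l=\emptyset$. A regular level in $K$ has $Z_l=\emptyset$, so it imposes no condition in Lemma \ref{box}.

\case{1}{all levels are regular}
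By Lemma \ref{cells}(b), the profile of $S$ is $p^{|J|}$ times a multiset $X$ of size $b$. Take $I=K$. If $b<p$, we may take $U=\Z_p^r$. If $b=p$ and $r=2$, let $U$ be a line orthogonal to the difference of two members of $X$, which may be equal. This proves (ii) and (iii).

\medskip
In the remaining cases let $i$ be the largest level that is not regular. By Lemma \ref{cells}(b), each $(i-1)$-cell $C$ gives a multiset $C^*$ on $\Z_p^r\times\Z_p$, of size $|C|/p^{\nu(i)}$, such that
\begin{equation}\label{reduced}
f_C(\xi,s)=p^{\nu(i)}\sum_{(x,t)\in C^*}\om^{\ip{\xi}{x}+st}.
\end{equation}

\case{2}{$i\in J$}
For (ii) take $U=\{0\}$, $I=K\cup\{i\}$ and any $\xi_i\notin Z_i$.

For (iii) we have $b=1$ and $r=2$. Lemma \ref{cells}(c) with $j=n$ shows that $S$ is unbranched at all levels in $K$. With $j=i-1$ it gives $|C^*|\le p$. As $i\in J$, each nonempty $C^*$ has the form $\{(x_t,t)\mid t\in\Z_p\}$. Since $Z_i\ne\Z_p^2$, there is a cell $C$ in which $x_t\ne x_{t'}$ for some $t,t'$. Choose $u\ne0$ and $\xi_i$ with
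\[
\ip{u}{x_t-x_{t'}}=0,\qquad \ip{\xi_i}{x_t-x_{t'}}=t'-t .
\]
Two of the $p$ terms of \eqref{reduced} coincide when $s=1$ and $\xi\in\xi_i+\langle u\rangle$, and also when $(\xi,s)=(u,0)$. Thus
\begin{equation}\label{line}
(\xi_i+\langle u\rangle)\cap Z_i=\emptyset\qquad\text{and}\qquad C(u)\ne0 .
\end{equation}
We complete this case together with the next one.

\case{3}{$i\in K$}
Now $|C^*|\le b\le p$ by Lemma \ref{cells}(c). Since $Z_i\ne\emptyset$, every nonempty $C^*$ has exactly $p$ members. So $b=p$ and $r=2$, and only (ii) has to be proved. Equality holds in Lemma \ref{cells}(c) for $j=i-1$, so $S$ is unbranched at all levels in $K\cap[1,i-1]$. Since $0\notin Z_i$, some $C^*$ has two members $(x,t)$ and $(x',t)$ with the same second coordinate. Choose $u\ne0$ orthogonal to $x-x'$. As before, \eqref{line} holds, now with $\xi_i=0$.

\medskip
In Cases 2 and 3 apply Lemma \ref{descent} with $h=i-1$. If $k=0$, take $U=\langle u\rangle$ and $I=K\cup\{i\}$. If $k>0$, take $U=\{0\}$, $I=K\cup\{i,k\}$ and $\xi_k\in\langle u\rangle\setminus Z_k$. Then $U_l=\{0\}$ for $l\le k$, and $U_l\subset\langle u\rangle$ for $l\le i$. The condition of Lemma \ref{box} holds for $l<k$ because $0\notin Z_l$, and for $l=k$ by the choice of $\xi_k$. It holds for $k<l<i$ by Lemma \ref{descent}(a), for $l=i$ by \eqref{line}, and for $l>i$ by regularity. The resulting admissible set has size $p^{|K\cup\{i\}|+1}$. This is $p^{|K|+2}$ in Case 2 and $p^{|K|+1}$ in Case 3.
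\end{proof}

\begin{cor}\label{ppower}
Let $P=\Z_p^2\times\Z_{p^n}$. Every set $S\subset P$ whose size is a power of $p$ has an admissible set of size $|P|/|S|$. In particular, $P$ has universal spectra.
\end{cor}

\begin{proof}
Here $b$ is a power of $p$ and $|P|/|S|=p^{|K|+2}/b$. Use part (iii), (ii) or (i) of Proposition \ref{key}, according as $b=1$, $b=p$ or $b\ge p^2$, and pass to a subset if necessary. The size of a tile divides $|P|$, so the last statement follows from Lemma \ref{adm}(a).
\end{proof}

\section{Tile-Spectral}

In this section we show that universal spectra are preserved when a cyclic factor of coprime order is added. We use the slab reduction of {\L}aba and Londner \cite{LL1}, and the rows and columns in Lemma \ref{slab} are their two splitting parities \cite{LL2}. The congruence argument that excludes a mixture of parities is close in spirit to the stripe collapse of Prajapati \cite{P}. Those papers concern cyclic groups, for which we claim nothing new. We give a complete proof because our group $H$ is arbitrary.

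Let $G=H\times\Z_{q^m}$, where $q$ is a prime not dividing $|H|$ and $m\ge1$. Put $d=q^{m-1}$ and $G'=H\times\Z_d$, and let $\pi\colon G\to G'$ be the natural projection. For $S\subset G$, $0\le c<d$ and $0\le i<q$, define
\[
S_c^i=\{h\in H\mid(h,c+id)\in S\}.
\]
We regard these sets as elements of the group ring $\Z[H]$, written multiplicatively. Call $S$ {\it balanced} if, for each $c$, the size of $S_c^i$ does not depend on $i$. Each function $\sigma\colon\{0,\dots,d-1\}\to\{0,\dots,q-1\}$ defines a {\it slab}
\[
S^\sigma=\bigcup_c S_c^{\sigma(c)}\times\{c\}\subset G'.
\]

\begin{lem}\label{slab}
Let $A\oplus T=G$. Then $A$ or $T$ is balanced. If $A$ is balanced, then $\pi$ is injective on $T$, and $A^\sigma\oplus\pi(T)=G'$ for every $\sigma$.
\end{lem}

\begin{proof}
Let $\chi$ be a character of $H$, and let $\psi(y)=e^{2\pi iy/q^m}$. The sum of $\chi\times\psi$ vanishes on $A$ or on $T$. The polynomial $1+z^d+\dots+z^{(q-1)d}$ is irreducible over the field of $|H|$-th roots of unity. Hence vanishing on $A$ means that $\chi(A_c^i)$ is independent of $i$ for each $c$, and similarly for $T$. The trivial character $\chi$ gives the first assertion. Using all $\chi$, we obtain
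\begin{equation}\label{rect}
(A_c^i-A_c^{i'})(T_e^j-T_e^{j'})=0\quad\text{in }\Z[H]
\end{equation}
for all choices of the indices.

Assume that $A$ is balanced and fix $s\in\Z_d$. For each $c$ let $e(c)\in\{0,\dots,d-1\}$ satisfy $c+e(c)\equiv s\pmod d$. For $h\in H$ let $M_{h,c}(i,j)$ be the coefficient of $h$ in $A_c^iT_{e(c)}^j$. By \eqref{rect} we can write $M_{h,c}(i,j)=f(i)+g(j)$. Normalizing so that $\min f=0$ makes $f$ and $g$ nonnegative and integer valued. Each of the $q$ points of $\pi^{-1}(h,s)$ is covered once by the tiling, so $\sum_{c,i,j}M_{h,c}(i,j)=q$. Therefore, for each $h$, exactly one matrix $M_{h,c}$ is nonzero, and it is the indicator of a single row or a single column.

Let $R_c^i$ be the set of those $h$ for which $M_{h,c}$ is the indicator of row $i$. Define $Q_c^j$ in the same way for column $j$. Put $R=\sum_{c,i}R_c^i$ and $Q=\sum_{c,j}Q_c^j$. Then
\[
A_c^iT_{e(c)}^j=R_c^i+Q_c^j,\qquad R+Q=H .
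\]
Consequently, modulo $q$,
\[
R\equiv\sum_{c,i}(R_c^i-R_c^0)=\sum_{c,i}(A_c^i-A_c^0)\,T_{e(c)}^0,
\qquad
Q\equiv\sum_{c,j}A_c^0\,(T_{e(c)}^j-T_{e(c)}^0).
\]
By \eqref{rect} we get $RQ\equiv0$. Since $A$ is balanced, we also get $|R|\equiv0$. Thus $R^2=|R|H-RQ\equiv0$, and so $R^q\equiv0$. On the other hand, $R^q$ is congruent to the image of the set $R$ under the $q$-th power map, which is a permutation of $H$. Hence $R$ is empty.

It follows that $\sum_{c,j}A_c^{\sigma(c)}T_{e(c)}^j=Q=H$ for every $\sigma$. As $s$ was arbitrary, each element of $G'$ equals $a+\pi(t)$ for exactly one pair $(a,t)\in A^\sigma\times T$.
\end{proof}

\begin{prop}\label{transfer}
If $H$ has universal spectra and $\gcd(M,|H|)=1$, then $H\times\Z_M$ has universal spectra.
\end{prop}

\begin{proof}
By induction on $M$ it suffices to pass from $G'$ to $G$ in the setting above. Let $T$ be a tile of $G$.

\case{1}{$T$ is balanced}
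Fix $\sigma$. By Lemma \ref{slab}, the map $\pi$ sends every complement $A$ of $T$ bijectively onto a complement of $T^\sigma$. If $\La'$ is a universal spectrum for $T^\sigma$, then $\{\la\circ\pi\mid\la\in\La'\}$ is one for $T$.

\case{2}{$T$ is not balanced}
Now every complement $A$ of $T$ is balanced. Let $\La'$ be a universal spectrum for the tile $\pi(T)$. It is a spectrum of every slab $A^\sigma$. Regard $\psi$ as a character of $G$ and put
\[
\La=\{(\la\circ\pi)\,\psi^s\mid\la\in\La',\ 0\le s<q\}.
\]
Take $\la,\la'\in\La'$ and write $\la\overline{\la'}=\chi\times\theta$, with $\chi$ a character of $H$. The sum $\sum_c\theta(c)\chi(A_c^{\sigma(c)})$ equals $|\La'|$ if $\la=\la'$, and $0$ otherwise. In particular, it does not depend on $\sigma$. Changing one value of $\sigma$ shows that $\chi(A_c^i)$ does not depend on $i$.

The sum of $\big((\la\overline{\la'})\circ\pi\big)\psi^s$ over $A$ is
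\[
\sum_c\theta(c)\psi(c)^s\sum_{i=0}^{q-1}\psi(d)^{si}\chi(A_c^i).
\]
For $0<|s|<q$ the inner sums vanish. For $s=0$ and $\la\ne\la'$ the expression is $q$ times the sum over a slab, so it is zero again. Thus $\La$ consists of $q|\La'|=|A|$ characters that are pairwise orthogonal on $A$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}.}
Write $N=p^nM$ with $p\nmid M$. Apply Proposition \ref{transfer} to $H=\Z_p^2\times\Z_{p^n}$, which has universal spectra by Corollary \ref{ppower}.
\qed

\medskip
\noindent
{\bf Proof of Corollary \ref{onesided}.}
The group $\Z_3^4$ has a spectral set $E$ that does not tile \cite{A}. Then $E\times\Z_M$ is spectral and does not tile. By Proposition \ref{transfer} and the argument of Lemma \ref{adm}(a), it remains to find, for each tile $T$ of $\Z_3^4$, a subspace $\La$ of size $81/|T|$ on which $\widehat T$ has no zero.

The sizes $1$ and $81$ are trivial. If $|T|=3$, take the orthogonal complement of a nonzero difference of $T$. If $|T|=27$, take the span of any $\xi\ne0$ with $\widehat T(\xi)\ne0$.

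Let $|T|=9$. Every zero of $\widehat T$ is a zero of the $\Z_3$-valued forms $L(\xi)=\sum_{t\in T}\ip{\xi}{t}$ and $F(\xi)=\sum_{t\in T}\ip{\xi}{t}^2$. Since $27\nmid|T|$, every hyperplane $V$ contains some $\xi_V\ne0$ with $\widehat T(\xi_V)\ne0$.

If $L\ne0$, let $V=\ker L$, and let $\La$ be spanned by $\xi_V$ and a vector outside $V$. If $F\ne0$, then either $F$ is anisotropic on a plane, which we take as $\La$, or its zero set is a union of two hyperplanes $V$ and $W$, possibly equal. If one of $\xi_V,\xi_W$ lies in $V\cap W$, take its span with a vector outside $V\cup W$. Otherwise take the span of $\xi_V$ and $\xi_W$.

Finally let $L=F=0$. The affine functions restricted to $T$ then form a self-orthogonal subspace of $\Z_3^9$, which has dimension at most $4$. So $T$ lies in an affine space of dimension $3$. There a line through two points of $T$ lies in four planes, and one of them contains at least four points of $T$. Let $\La$ be the orthogonal complement of the direction of this plane. No $\xi\in\La$ takes each value three times on $T$, so $\widehat T(\xi)\ne0$.
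\qed

\section{Spectral-Tile}\label{secST}

Let $P_n=\Z_p^2\times\Z_{p^n}$, and let $A\subset P_n$ have a spectrum $B$. The character matrix on $A\times B$ has orthogonal rows and columns, so $\widehat B(a-a')=0$ for distinct $a,a'\in A$. Throughout this section the cells and the sets $Z_j$ and $J$ are those of $B$.

\medskip
\noindent
{\bf Proof of Theorem \ref{conv}.}
If $A$ is a tile, then $|A|$ is a power of $p$. Conversely, if $|A|=|B|$ is a power of $p$, then $B$ has an admissible set $\La$ of size $|P_n|/|A|$ by Corollary \ref{ppower}. Lemma \ref{adm}(b) gives $A\oplus\La=P_n$.

We prove the statements about $|A|$ by induction on $n$. For $n=0$ the spectral sets are tiles by \cite{IMP}. Let $n\ge1$, and let $\bar A\subset\Z_p^2\times\Z_p$ be the image of $A$ under $(x,y)\mapsto(x,y\bmod p)$. By \eqref{zero},
\begin{equation}\label{cross}
\frac{x-x'}{\alpha-\alpha'}\in Z_n\qquad\text{whenever }(x,\alpha),(x',\alpha')\in\bar A\text{ and }\alpha\ne\alpha'.
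\end{equation}

\case{1}{$\alpha$ is constant on $\bar A$}
After translating $A$, the characters indexed by $A$ factor through $P_{n-1}$. The character matrix is invertible, so $B$ maps injectively to $P_{n-1}$. Its image is spectral, and we use induction.

\case{2}{$Z_n=\Z_p^2$}
Then $B$ is invariant under adding $(0,p^{n-1})$, and its image $B'\subset P_{n-1}$ has $|B|/p$ elements. Some residue class of $y$ modulo $p$ contains at least $|A|/p$ points of $A$. After a translation, these points index pairwise orthogonal characters on $B'$. Thus $B'$ is spectral, and we use induction.

\case{3}{$\alpha$ is not constant on $\bar A$, and $Z_n\ne\Z_p^2$}
Put $J'=J\setminus\{n\}$ and $j=|J'|$. By \eqref{cross} the set $Z_n$ is nonempty, so the size of every $(n-1)$-cell is divisible by $p$. As in Lemma \ref{cells}, it follows that $|B|=kp^{j+1}$ for an integer $k$, and that every $(n-1)$-cell has at most $kp$ points.

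Two points of $A$ with the same image in $\bar A$ differ by some $(0,\eta)$. By \eqref{zero} the order of $\eta$ is $p^l$ with $l\in J'$. So their second coordinates can first differ in only $j$ positions of the base $p$ expansion, and each point of $\bar A$ has at most $p^j$ preimages. Hence $|\bar A|\ge kp$. For $\xi\notin Z_n$, the map $(x,\alpha)\mapsto x-\alpha\xi$ is injective on $\bar A$ by \eqref{cross}. Thus $k\le p$, and $|A|$ has the required form.

\medskip
It remains to exclude $p=3$, $k=2$ in Case 3. Here $|A|=6\cdot3^j$ and $|\bar A|\ge6$, and every $(n-1)$-cell has at most six points. Call the planes $\alpha=\mathrm{const}$ of $\Z_3^3$ {\it horizontal}.

We first show that some non-horizontal plane contains four points of $\bar A$. Choose six points of $\bar A$ that do not lie in one horizontal plane. We may assume that they are not coplanar. Their affine relations then form a two-dimensional space, on which each point defines a linear form, namely its coefficient. Among six linear forms on $\Z_3^2$ there are at least two linearly dependent pairs. For such a pair some nonzero relation involves only the other four points, so those are coplanar. If both quadruples lie in horizontal planes, then five of the points lie in one horizontal plane. Any five points of an affine plane over $\Z_3$ include three collinear ones. These three and the sixth point lie in a non-horizontal plane, as required.

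Four points of an affine plane over $\Z_3$ determine all its directions. By \eqref{cross}, the set $Z_n$ therefore contains a line.

Let $\ell=\xi_0+\langle u\rangle$ be any line in $Z_n$, and let $u,v$ be a basis of $\Z_3^2$. Split each $(n-1)$-cell $C$ into three {\it slices} according to the value $X=\ip{u}{x}$. Let $t$ denote the coefficient of $3^{n-1}$ in the base $3$ expansion of $y$, and put $w=\ip{\xi_0}{x}+t$. Then
\begin{equation}\label{slices}
f_C(\xi_0+sv+\rho u,1)=\sum_{X\in\Z_3}\om^{\rho X}\phi_X(s),\qquad
\phi_X(s)=\sum_{\substack{(x,y)\in C\\ \ip{u}{x}=X}}\om^{w+s\ip{v}{x}}.
\end{equation}
Since $\ell\subset Z_n$, all $\phi_X(0)$ vanish. So the size of each slice is divisible by $3$, and each cell has at most two nonempty slices.

It follows that the image of $B$ under $(x,y)\mapsto(\ip{u}{x},\,y\bmod 3^{n-1})$ is three times a multiset $B^\circ$ on $\Z_3\times\Z_{3^{n-1}}$. For $B^\circ$ the set $J$ is $J'$, and $b=2$. By Proposition \ref{key}(ii), it has an admissible set of size $3^{n-j}$. We have $\widehat B(\rho u,3\eta)=3\widehat{B^\circ}(\rho,\eta)$. Hence Lemma \ref{adm}(b) shows that at most $3^j$ points of $A$ lie over any line $(x_0+\langle u\rangle)\times\{\alpha\}$. Write the points of $\bar A$ as $(\alpha\xi_0+\beta v+\gamma u,\ \alpha)$, and let $\Sigma\subset\Z_3^2$ be the set of pairs $(\beta,\alpha)$ that occur. We have proved that
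\begin{equation}\label{six}
|\Sigma|\ge6\qquad\text{for every choice of the line }\ell\subset Z_n .
\end{equation}
If two points of $\Sigma$ differ by a nonzero multiple of $(s,1)$, then $Z_n$ meets the line $\ell_s=\ell+sv$, by \eqref{cross}.

Suppose first that $\ell_{s'}\subset Z_n$, where $\{s,s'\}=\{1,2\}$. As $Z_n\ne\Z_3^2$, there is a cell in which not all $\phi_X(s)$ vanish. If only one of them is nonzero, then \eqref{slices} is nonzero for every $\rho$. If two are nonzero, then both slices have three points. On each of them $w$ and $w+s'\ip{v}{x}$ are bijections onto $\Z_3$. All permutations of $\Z_3$ are affine, so $w+s\ip{v}{x}$ is an affine function of $w$ on the slice. It is constant, because $\phi_X(s)\ne0$. Then \eqref{slices} is three times a sum of two cube roots of unity, and again it is never zero. So $\ell_s\cap Z_n=\emptyset$. This gives $|\Sigma|\le3$, contrary to \eqref{six}.

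Thus neither $\ell_1$ nor $\ell_2$ is contained in $Z_n$. For each $s\in\{1,2\}$ there is a cell for which \eqref{slices} has one or two nonzero terms, so it vanishes for at most one $\rho$. Choose $\rho_s$ with $\ell_s\cap Z_n\subset\{\xi_0+sv+\rho_su\}$, and let $L$ be the linear form with $L(s,1)=\rho_s$ for $s=1,2$. By \eqref{cross}, the function $\gamma-L(\beta,\alpha)$ has the same value at any two points of $\bar A$ whose images in $\Sigma$ differ by a nonzero multiple of $(1,1)$ or $(2,1)$.

The lines in these two directions are the rows and columns of a $3\times3$ array. Two nonempty sets of entries that share no row and no column have at most five entries in total. So by \eqref{six} any two points of $\Sigma$ are joined by a chain of such differences within $\Sigma$. Therefore $\gamma-L(\beta,\alpha)$ is constant on $\bar A$, and $\bar A$ lies in a non-horizontal plane. It determines all directions of this plane, so the vectors $\xi$ with $(\xi,1)$ parallel to the plane form a line in $Z_n$. If we take this line as $\ell$, then $\beta$ is constant on $\bar A$ and $|\Sigma|\le3$. This contradicts \eqref{six} and completes the proof.
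\qed

\end{document}
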